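\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\allowdisplaybreaks

\title{\bfseries Optimal Nash Welfare Guarantees for Fair Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fair coverage problem, a feasible subset of agents is chosen in each of $T$ rounds, and an agent's valuation is one more than the number of rounds that cover her. Assuming an FPTAS for finding a feasible subset of maximum weight, Barman, Krishna, Narahari, and Sadhukhan approximated the maximum Nash social welfare within $18+o(1)$, and showed that a ratio of $1.092$ is NP-hard to achieve. We close this gap. The optimal ratio is
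\[
\gamma^*=3\exp\big(-\E\log(1+\Poi(2))\big)\approx 1.1282 .
\]
A deterministic polynomial-time algorithm attains it, and every smaller constant is NP-hard. The same guarantee holds for agents with unequal entitlements and round-dependent values in $[0,1]$. More generally, we determine the approximation threshold for every number of rounds, every amount of smoothing, and every approximation factor of the weight-maximization oracle.
\end{abstract}

\section{Introduction}
Many resources can serve several agents at once, but not all of them. A planner who runs such a resource for $T$ rounds picks, in each round $t$, the subset $F_t\subseteq[n]$ of agents to be served, and would like the resulting service to be both plentiful and evenly spread. Load shedding is a typical example, in which $F_t$ is a set of consumers whose total demand fits within the current supply. Barman, Krishna, Narahari, and Sadhukhan~\cite{BKNS} formalized this task as the \emph{fair coverage problem}. This paper determines how well it can be approximated.

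\paragraph{Combinatorial Constraints.} The subset $F_t$ has to come from a family $\I_t\subseteq 2^{[n]}$, which may be exponentially large. An algorithm accesses $\I_t$ by assigning nonnegative weights to the agents and asking for a heavy feasible subset. In~\cite{BKNS} this subproblem is assumed to have an FPTAS, as it does for knapsack constraints, matroids, and explicitly listed families. We also allow weaker oracles, which only guarantee a fraction $\rho\in(0,1]$ of the maximum weight.

\paragraph{Agents' Valuations.} In~\cite{BKNS}, agent $i$ values a solution $\F=(F_1,\dots,F_T)$ at $1+|\{t:i\in F_t\}|$. Some smoothing is necessary: without the added $1$, they show that no finite ratio is possible unless $\mathrm P=\mathrm{NP}$. They ask for an extension to additive valuations in which the value of being covered depends on the agent and the round. We work in that generality, with $v_i(\F)=s+\sum_{t:\,i\in F_t}a_i^t$ for values $a_i^t\in[0,1]$ and a smoothing parameter $s>0$.

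\paragraph{Nash Social Welfare.} The objective is the Nash social welfare (NSW), that is, the geometric mean of the valuations, possibly weighted by the agents' entitlements. For unit values and equal entitlements, \cite{BKNS} gives an $(18+o(1))$-approximation by local search and proves NP-hardness of approximation within $1.092$. We are not aware of a later improvement to either bound.

\subsection{Our Results and Techniques}
For a positive random variable $Z$, let $\GM(Z)\coloneqq\exp(\E\log Z)$. With $k$ ranging over integers, define
\begin{equation}\label{eq:Gamma}
\Gamma_T(s,\rho)\coloneqq\max_{0\le k\le T}\frac{s+k}{\GM\big(s+\Bin(T,\rho k/T)\big)},
\qquad
\Gamma_\infty(s,\rho)\coloneqq\sup_{k\ge0}\frac{s+k}{\GM\big(s+\Poi(\rho k)\big)} .
\end{equation}
We prove that $\Gamma_T(s,\rho)$ is the approximation threshold of fair coverage. A deterministic algorithm achieves the ratio $e^\varepsilon\,\Gamma_T(s,\rho)$ in time polynomial in the input size and $1/\varepsilon$ (Theorem~\ref{thm:main}). For all fixed $T$, $s$, and $\rho$, every ratio below $\Gamma_T(s,\rho)$ is NP-hard, even with unit values and equal entitlements (Theorem~\ref{thm:hard}). For $T\ge2$, an algorithm that sees the families only through the oracle needs $2^{\Omega(n)}$ calls to beat the threshold, without any complexity assumption (Theorem~\ref{thm:oracle}). In particular:
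\begin{itemize}
\item In the setting of~\cite{BKNS}, the best polynomial-time ratio is exactly
\[
\gamma^*\coloneqq\frac{3}{\GM(1+\Poi(2))}=3\exp\Big(-e^{-2}\sum_{j\ge0}\frac{2^j\log(j+1)}{j!}\Big)\approx1.1282,
\]
unless $\mathrm P=\mathrm{NP}$. This ratio is attained with no $\varepsilon$ loss, also for arbitrary values in $[0,1]$ and arbitrary entitlements. The hardness holds even for explicitly listed families.
\item The FPTAS is not needed for a constant ratio. When $s=1$, any $\rho$-approximate oracle yields the ratio $\gamma^*/\rho$.
\item With two rounds, $s=1$, and an FPTAS, the threshold is $(4/3)^{1/4}\approx1.0746$.
\item If the smoothing term is $1$ and the values lie in $[0,K]$ for some $K\ge1$, then the threshold under an FPTAS is $\Gamma_\infty(1/K,1)=\Theta(K^{1/e})$. This answers the question of~\cite{BKNS} on additive valuations.
\end{itemize}

The algorithm optimizes a surrogate for the logarithm of NSW. Given a distribution over solutions, consider the value that an agent receives in a \emph{uniformly random round}, and pretend that she receives $T$ independent samples of it. The surrogate is the expected logarithm of the resulting valuation. It has three useful properties. It is concave, and its linearization is a weight-maximization problem, so the Frank--Wolfe method applies. It never exceeds what independent rounding delivers. Finally, at an optimal solution it underestimates each agent's log valuation by a bounded amount. Because the geometric mean is concave, the worst case for this loss has all values in $\{0,1\}$, which gives the binomial expression in~\eqref{eq:Gamma}.

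\subsection{Additional Related Work and Applications}
Apart from~\cite{BKNS}, the closest work is that of Barman, Fawzi, and Ferm\'e~\cite{BFF} on concave coverage, which builds on~\cite{BFGG,DMMS}. For explicitly listed sets, they round a linear program, compare each element's coverage with a Poisson variable, and obtain tight \emph{multiplicative} ratios for sums of concave rewards. Fahrbach, Liaee, and Zadimoghaddam~\cite{FLZ} accelerate this method and evaluate its ratio for the reward $\log(1+x)$ as about $0.827$. These theorems do not imply a constant ratio for NSW, which requires an \emph{additive} bound on the average logarithm. However, for listed families with unit values, the Poisson comparison in~\cite{BFF} can be read additively, and it then leads to the expression $\Gamma_\infty(1,1)$. This observation was our starting point. The surrogate lets us treat implicit families, approximate oracles, non-unit values, and finite $T$ in a single argument.

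Several other ingredients are borrowed. Optimizing a concave expectation over a randomized outcome is the convex rounding idea of Dughmi, Roughgarden, and Yan~\cite{DRY}. Poisson comparisons also drive results on convex cost minimization~\cite{MS,PG}. Comparing independent trials with identically distributed ones goes back to Hoeffding~\cite{Hoe56}, and our convergence proof follows the usual analysis of the Frank--Wolfe method~\cite{FW,Jaggi}. The lower bounds adapt Feige's partition systems~\cite{Feige}, in the multi-cover form of~\cite{BFGG,BFF}, and Nisan's communication argument for set cover~\cite{Nisan}.

Our algorithm also applies to public decision making~\cite{CFS} with general additive utilities (Corollary~\ref{cor:public}), whereas~\cite{BKNS} handles binary ones. The objective there is the smoothed Nash welfare that Fain, Munagala, and Shah~\cite{FMS} use to find approximate core outcomes. Kell and Sun~\cite{KS} approximate smoothed, weighted NSW for private goods, which corresponds to families of singletons.

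\section{Notation and Preliminaries}
An instance consists of agents $[n]$, nonempty families $\I_1,\dots,\I_T\subseteq2^{[n]}$, values $a_i^t\in[0,1]$, entitlements $\eta_i\ge0$ with $\sum_i\eta_i=1$, and a smoothing parameter $s>0$. All numbers are rational and the $nT$ values are listed in the input. A \emph{solution} is a tuple $\F=(F_1,\dots,F_T)\in\I_1\times\dots\times\I_T$. Let $u_i^t(X)$ equal $a_i^t$ if $i\in X$ and $0$ otherwise, and put
\[
v_i(\F)\coloneqq s+\sum_{t=1}^Tu_i^t(F_t),\qquad
\varphi(\F)\coloneqq\sum_{i=1}^n\eta_i\log v_i(\F),\qquad
\NSW(\F)\coloneqq e^{\varphi(\F)} .
\]
Logarithms are natural unless a base is shown. We fix an NSW-maximizing solution $\F^*=(F_1^*,\dots,F_T^*)$, and call $\F$ \emph{$\gamma$-approximate} if $\NSW(\F)\ge\NSW(\F^*)/\gamma$. An instance is \emph{unweighted} if all $a_i^t=1$ and all $\eta_i=1/n$. The instances of~\cite{BKNS} are the unweighted ones with $s=1$.

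A \emph{$\rho$-oracle} takes an index $t$ and rational weights $w_1,\dots,w_n\ge0$, and returns a set $A\in\I_t$ with $\sum_{i\in A}w_i\ge\rho\max_{X\in\I_t}\sum_{i\in X}w_i$. An FPTAS provides a polynomial-time $\rho$-oracle whenever $1/(1-\rho)$ is polynomially bounded.

Set $\Lambda\coloneqq\lceil\log_2(1+T/s)\rceil$, which is polynomially bounded in the input size. The numbers $\log(s+x)$, for $x\in[0,T]$, lie in an interval of length at most $\Lambda$. We will also use Frullani's identity
\begin{equation}\label{eq:frullani}
\log(s+x)=\log s+\int_0^\infty e^{-s\tau}\big(1-e^{-x\tau}\big)\frac{d\tau}{\tau}\qquad(x\ge0),
\end{equation}
which can be checked by differentiating in $x$.

All distributions on $[0,1]$ below have finite support, and $\langle h,\mu\rangle$ denotes $\sum_yh(y)\mu(y)$. For such a distribution $\mu$, let $Y_1,\dots,Y_T$ be independent samples from $\mu$ and define
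\begin{align}
g(\mu)&\coloneqq\E\log(s+Y_1+\dots+Y_T),\label{eq:g}\\
h_\mu(y)&\coloneqq\E\log(s+y+Y_2+\dots+Y_T)-\E\log(s+Y_2+\dots+Y_T)\qquad(y\in[0,1]).\label{eq:h}
\end{align}
Note that $h_\mu\ge0$ and $h_\mu(0)=0$. Lastly, $\nu_i(\F)$ denotes the distribution of $u_i^t(F_t)$ when $t$ is uniform in $[T]$.

\section{Approximation Algorithm for Nash Social Welfare}
Algorithm~\ref{alg} has two phases. The first builds a pool of solutions $\A^1,\dots,\A^R$, where $\A^r=(A^r_1,\dots,A^r_T)$. The quality of the first $r$ of them is measured by the surrogate
\begin{equation}\label{eq:pool}
\Phi_r\coloneqq\sum_{i=1}^n\eta_i\,g(\mu_i^r),\qquad\text{where}\quad\mu_i^r\coloneqq\frac1r\sum_{j=1}^r\nu_i(\A^j).
\end{equation}
The next solution is obtained by calling the oracle on the gradient of the surrogate. For the second phase, let $\mathbf X_1,\dots,\mathbf X_T$ be independent, with $\mathbf X_t$ a uniformly random entry of the list $A_t^1,\dots,A_t^R$. The algorithm derandomizes the solution $(\mathbf X_1,\dots,\mathbf X_T)$ by conditional expectations. It does not need to know $\rho$.

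\begin{algorithm}[ht]
\caption{\textsc{PoolAndRound}}\label{alg}
\textbf{Input:} An instance, a $\rho$-oracle, and a rational $\varepsilon\in(0,1)$.\\
\textbf{Output:} A solution $\F$.
\begin{algorithmic}[1]
\State Set $\delta=\varepsilon/(8T)$ and $R=\lceil(4T^2\Lambda/\varepsilon)^2\rceil$.
\State Obtain $\A^1$ by calling the oracle with unit weights for each $t\in[T]$.
\For{$r=1,\dots,R-1$}
\State For all $i,t$, compute a rational $w_i^t\ge0$ with $|w_i^t-\eta_ih_{\mu_i^r}(a_i^t)|\le\eta_i\delta$.\label{line:weights}
\State For each $t$, let $A_t^{r+1}$ be the oracle's answer to $(t,w_1^t,\dots,w_n^t)$.\label{line:oracle}
\EndFor
\For{$t=1,\dots,T$}
\State For each $r\in[R]$, estimate $\E\,\varphi(F_1,\dots,F_{t-1},A_t^r,\mathbf X_{t+1},\dots,\mathbf X_T)$ within $\pm\delta$.\label{line:estimate}
\State Set $F_t=A_t^r$ for an index $r$ with the largest estimate.
\EndFor
\State \Return $\F=(F_1,\dots,F_T)$.
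\end{algorithmic}
\end{algorithm}

The following guarantee is proved in Section~\ref{sec:proof}.

\begin{theorem}[Main Result]\label{thm:main}
Consider a fair coverage instance with arbitrary values in $[0,1]$ and arbitrary entitlements.
\begin{enumerate}
\item[(i)] Given a $\rho$-oracle, Algorithm~\ref{alg} deterministically finds an $e^\varepsilon\,\Gamma_T(s,\rho)$-approximate solution. Its running time and number of oracle calls are polynomial in the input size and $1/\varepsilon$.
\item[(ii)] Let $s=1$. Then a $(\gamma^*/\rho)$-approximate solution can be found in polynomial time given a $\rho$-oracle, and a $\gamma^*$-approximate solution given an FPTAS.
\end{enumerate}
\end{theorem}

\subsection{Algorithm's Analysis}\label{sec:analysis}
We begin by showing that $g$ is concave and has bounded curvature.

\begin{lemma}\label{lem:concave}
Let $\mu,\nu$ be distributions on $[0,1]$ and let $D\coloneqq T\langle h_\mu,\nu-\mu\rangle$. For every $\lambda\in[0,1]$,
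\[
g(\mu)+\lambda D-T^2\Lambda\lambda^2\ \le\ g\big((1-\lambda)\mu+\lambda\nu\big)\ \le\ g(\mu)+\lambda D .
\]
\end{lemma}
\begin{proof}
Put $\psi=\nu-\mu$, so that $\sum_y\psi(y)=0$, and consider the polynomial
\[
f(\lambda)\coloneqq g(\mu+\lambda\psi)=\sum_{y_1,\dots,y_T}\log(s+y_1+\dots+y_T)\prod_{j=1}^T\big(\mu(y_j)+\lambda\psi(y_j)\big).
\]
By symmetry, $f'(0)=T\sum_y\psi(y)\,\E\log(s+y+Y_2+\dots+Y_T)$ with $Y_j\sim\mu$. This equals $D$, because the second term of~\eqref{eq:h} does not depend on $y$. If $T=1$, then $f$ is affine and we are done. Otherwise, with $Z_3,\dots,Z_T$ drawn independently from $\mu+\lambda\psi$,
\[
f''(\lambda)=T(T-1)\,\E\,Q(Z_3+\dots+Z_T),\qquad Q(x)\coloneqq\sum_{y,z}\psi(y)\psi(z)\log(s+x+y+z).
\]
Substitute~\eqref{eq:frullani} into $Q$. The terms that do not depend on $(y,z)$ cancel, and we obtain
\[
Q(x)=-\int_0^\infty e^{-(s+x)\tau}\Big(\sum_y\psi(y)e^{-y\tau}\Big)^2\frac{d\tau}\tau\ \le\ 0 .
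\]
On the other hand, expanding $\psi=\nu-\mu$ writes $Q(x)$ as two expectations of $\log(s+x+y+z)$ minus two others. For $x\in[0,T-2]$ all four lie in $[\log s,\log(s+T)]$, so $Q(x)\ge-2\Lambda$. Hence $-2T^2\Lambda\le f''\le0$ on $[0,1]$, and Taylor's theorem gives both inequalities.
\end{proof}

A $\rho$-oracle cannot compete with $\F^*$ itself, so we compare the pool with a thinned copy of $\F^*$. Let $\mathbf e_0$ be the point mass at $0$, and define
\[
\mu_i^*\coloneqq\rho\,\nu_i(\F^*)+(1-\rho)\,\mathbf e_0,\qquad\Phi^*\coloneqq\sum_{i=1}^n\eta_i\,g(\mu_i^*).
\]
The next lemma is the only step that loses more than $O(\varepsilon)$.

\begin{lemma}\label{lem:benchmark}
$\Phi^*\ge\varphi(\F^*)-\log\Gamma_T(s,\rho)$.
\end{lemma}
\begin{proof}
Perform $T$ independent trials. Each trial selects round $t$ with probability $\rho/T$, for every $t\in[T]$, and selects nothing with probability $1-\rho$. Let $M_t$ be the number of trials that select $t$. For $b\in[0,1]^T$, define
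\[
H(b)\coloneqq\Gamma_T(s,\rho)\cdot\GM\Big(s+\sum_tM_tb_t\Big)-\Big(s+\sum_tb_t\Big).
\]
The factor $\GM(\cdot)$ is a weighted geometric mean of finitely many positive affine functions of $b$, one for each outcome of the trials. Therefore $H$ is concave.

If $b\in\{0,1\}^T$ has $k$ ones, then $\sum_tM_tb_t\sim\Bin(T,\rho k/T)$, and~\eqref{eq:Gamma} gives $H(b)\ge0$. A concave function that is nonnegative at the vertices of the cube is nonnegative on the whole cube.

Now fix an agent $i$ and take $b_t=u_i^t(F_t^*)$. Each trial contributes an independent sample from $\mu_i^*$ to $\sum_tM_tb_t$. Thus $H(b)\ge0$ reads $\Gamma_T(s,\rho)\,e^{g(\mu_i^*)}\ge v_i(\F^*)$. Take logarithms and average with the weights $\eta_i$.
\end{proof}

Next, we show that the first phase nearly reaches $\Phi^*$.

\begin{lemma}\label{lem:pool}
$\Phi_R\ge\Phi^*-3\varepsilon/4$.
\end{lemma}
\begin{proof}
Fix $r<R$ and abbreviate $h_i=h_{\mu_i^r}$. The errors allowed in Line~\ref{line:weights} change the weight of any set by at most $\sum_i\eta_i\delta=\delta$. Since $h_i(0)=0$, the guarantee of the oracle gives, for every $t$,
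\begin{equation}\label{eq:oracle}
\sum_i\eta_i\,h_i\big(u_i^t(A_t^{r+1})\big)\ \ge\ \rho\sum_i\eta_i\,h_i\big(u_i^t(F_t^*)\big)-2\delta .
\end{equation}
Summing over $t$ and using $\langle h_i,\mathbf e_0\rangle=0$, we get
\begin{equation}\label{eq:direction}
T\sum_i\eta_i\langle h_i,\nu_i(\A^{r+1})\rangle\ \ge\ T\sum_i\eta_i\langle h_i,\mu_i^*\rangle-2T\delta .
\end{equation}
With $\lambda=1/(r+1)$ we have $\mu_i^{r+1}=(1-\lambda)\mu_i^r+\lambda\nu_i(\A^{r+1})$. Hence
\begin{align*}
\Phi_{r+1}&\ge\Phi_r+\lambda T\sum_i\eta_i\langle h_i,\nu_i(\A^{r+1})-\mu_i^r\rangle-T^2\Lambda\lambda^2\tag{Lemma~\ref{lem:concave}}\\
&\ge\Phi_r+\lambda\Big(T\sum_i\eta_i\langle h_i,\mu_i^*-\mu_i^r\rangle-2T\delta\Big)-T^2\Lambda\lambda^2\tag{by~\eqref{eq:direction}}\\
&\ge\Phi_r+\lambda\big(\Phi^*-\Phi_r-2T\delta\big)-T^2\Lambda\lambda^2 .
\end{align*}
The last step uses the upper bound of Lemma~\ref{lem:concave} with $\mu=\mu_i^r$, $\nu=\mu_i^*$, and step size $1$.

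In terms of $\Delta_r\coloneqq\Phi^*-\Phi_r-2T\delta$, this says that $(r+1)\Delta_{r+1}\le r\Delta_r+T^2\Lambda/(r+1)$. Also $\Delta_1\le\Lambda$. Therefore
\[
\Delta_R\le\frac{T^2\Lambda}{R}\sum_{r=1}^R\frac1r\le\frac{2T^2\Lambda}{\sqrt R}\le\frac\varepsilon2 .
\]
As $2T\delta=\varepsilon/4$, the lemma follows.
\end{proof}

The second phase preserves the value of the surrogate, up to the estimation errors.

\begin{lemma}\label{lem:round}
The returned solution satisfies $\varphi(\F)\ge\Phi_R-\varepsilon/4$.
\end{lemma}
\begin{proof}
Fix an agent $i$ and put $U_t=u_i^t(\mathbf X_t)$. These variables are independent, and the average of their $T$ distributions is $\mu_i^R$. Let $Y_1,\dots,Y_T$ be independent samples from $\mu_i^R$. For every $\tau>0$, the AM--GM inequality gives
\[
\E\,e^{-\tau\sum_tU_t}=\prod_{t=1}^T\E\,e^{-\tau U_t}\le\Big(\frac1T\sum_{t=1}^T\E\,e^{-\tau U_t}\Big)^T=\E\,e^{-\tau\sum_jY_j}.
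\]
By~\eqref{eq:frullani}, $\E\log(s+\sum_tU_t)\ge g(\mu_i^R)$. Averaging over the agents yields $\E\,\varphi(\mathbf X_1,\dots,\mathbf X_T)\ge\Phi_R$.

The $R$ quantities estimated in Line~\ref{line:estimate} have mean $\E\,\varphi(F_1,\dots,F_{t-1},\mathbf X_t,\dots,\mathbf X_T)$. The selected one is within $2\delta$ of their maximum. So fixing $F_t$ lowers the expectation by at most $2\delta$, and the total loss is at most $2T\delta=\varepsilon/4$.
\end{proof}

To implement the algorithm we need to evaluate the expectations that it uses. The following claim is proved in Appendix~\ref{app:proofs}.

\begin{claim}\label{claim:evaluate}
Let $Z_1,\dots,Z_T$ be independent variables in $[0,1]$ whose distributions are listed explicitly with rational data. Then $\E\log(s+\sum_jZ_j)$ can be computed deterministically within $\pm\delta$, in time polynomial in $1/\delta$ and the encoding length of $s$ and the distributions.
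\end{claim}

\begin{lemma}[Runtime Analysis]\label{lem:runtime}
Algorithm~\ref{alg} makes $RT$ oracle calls and runs in time polynomial in the input size and $1/\varepsilon$.
\end{lemma}
\begin{proof}
Both $R$ and $1/\delta$ are polynomially bounded. Each $h_{\mu_i^r}(a_i^t)$ is a difference of two expectations of the form in Claim~\ref{claim:evaluate}, with $Z_1$ constant. We compute each within $\pm\delta/2$, replace a negative difference by $0$, and multiply by $\eta_i$. Each quantity in Line~\ref{line:estimate} is a convex combination of $n$ expectations of the same form.
\end{proof}

Finally, we record some properties of the constants~\eqref{eq:Gamma}. These too are proved in Appendix~\ref{app:proofs}.

\begin{claim}\label{claim:constants}
For all $T\ge1$, $s>0$, and $\rho\in(0,1]$:
\begin{enumerate}
\item[(a)] $\Gamma_T(s,\rho)\le\Gamma_\infty(s,\rho)$, and $\Gamma_T(s,\rho)\to\Gamma_\infty(s,\rho)$ as $T\to\infty$;
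\item[(b)] $\Gamma_\infty(1,1)=\gamma^*$, and $1.1281<\gamma^*<1.1283$;
\item[(c)] $\Gamma_T(1,\rho)\le e^{-1/(2000T)}\,\gamma^*/\rho$;
\item[(d)] $\Gamma_T(s,\rho)\le e^{(1-\rho)T\Lambda}\,\Gamma_T(s,1)$;
\item[(e)] $\frac12s^{-1/e}\le\Gamma_\infty(s,1)\le2\gamma^*s^{-1/e}$ if $s\le1$.
\end{enumerate}
\end{claim}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Lemmas~\ref{lem:round}, \ref{lem:pool}, and~\ref{lem:benchmark}, applied in this order, give
\[
\varphi(\F)\ \ge\ \Phi_R-\frac\varepsilon4\ \ge\ \Phi^*-\varepsilon\ \ge\ \varphi(\F^*)-\log\Gamma_T(s,\rho)-\varepsilon .
\]
Exponentiating and invoking Lemma~\ref{lem:runtime} proves part~(i).

For part~(ii), take $\varepsilon=1/(4000T)$. By Claim~\ref{claim:constants}(c), the ratio in part~(i) is at most $e^{-1/(4000T)}\gamma^*/\rho$, which is less than $\gamma^*/\rho$. Given an FPTAS, we run it with $\rho=1-1/(8000T)$. Then $1/\rho\le e^{1/(4000T)}$, and the ratio is at most $\gamma^*$.\qed

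\medskip
For a general $s$, parts~(a) and~(d) of Claim~\ref{claim:constants} show that an FPTAS gives a ratio arbitrarily close to $\Gamma_T(s,1)\le\Gamma_\infty(s,1)$. An instance with smoothing $1$ and values in $[0,K]$ rescales to one with $s=1/K$, so part~(e) gives the order $K^{1/e}$ stated in the introduction.

The proof also extends to public decision making. There, $\I_t$ is an explicit list of alternatives for issue $t$, and the utilities $u_i^t(X)\in[0,1]$ of the alternatives $X\in\I_t$ are arbitrary.

\begin{corollary}\label{cor:public}
In public decision making, the objective $\prod_i\big(1+\sum_tu_i^t(F_t)\big)^{\eta_i}$ has a deterministic polynomial-time $\gamma^*$-approximation.
\end{corollary}
\begin{proof}
Start from any solution $\A^1$. In place of Lines~\ref{line:weights} and~\ref{line:oracle}, estimate $\sum_i\eta_ih_{\mu_i^r}(u_i^t(X))$ within $\pm\delta$ for every $X\in\I_t$, and let $A_t^{r+1}$ have the largest estimate. Then~\eqref{eq:oracle} holds with $\rho=1$. No other step of the analysis uses the form of $u_i^t$.
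\end{proof}

\section{Tight Hardness of Fair Coverage}\label{sec:hard}
We now show that the ratios $\Gamma_T(s,\rho)$ and $\gamma^*$ cannot be improved. The reduction is from the following problem, whose hardness is a consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz}; see~\cite{Feige} for the regularity.

\medskip\noindent
\emph{Label Cover.} For every $\zeta>0$ there are finite alphabets $\Sigma$ and $L$ with the following property. Consider a bipartite graph $(U,Z,E)$ in which all vertices of $Z$ have the same degree $d\ge1$, together with a map $\pi_e\colon\Sigma\to L$ for each edge $e$. Labelings $\sigma\colon U\to\Sigma$ and $\sigma'\colon Z\to L$ \emph{satisfy} $e=(u,z)$ if $\pi_e(\sigma(u))=\sigma'(z)$. It is NP-hard to tell apart the following two cases.
\begin{itemize}
\item YES: some pair $(\sigma,\sigma')$ satisfies all edges. We call such a $\sigma$ \emph{perfect}.
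\item NO: every pair $(\sigma,\sigma')$ satisfies at most a $\zeta$ fraction of the edges.
\end{itemize}

The reduction uses a gadget that depends on $T$, an integer $0\le k\le T$, and a fraction $\rho=p/q$. A \emph{type} over a finite label set $L$ is a pair $(B,\xi)$, where $B$ assigns a $k$-element subset $B(\ell)\subseteq[T]$ to each $\ell\in L$, and $\xi\in\mathbb Z_q^T$. The type is \emph{hit by $(t,\ell)$} if $t\in B(\ell)$. For $c\in\mathbb Z_q$, it is \emph{hit by $(t,\ell,c)$} if, in addition, $\xi_t+c\in\{0,\dots,p-1\}$ modulo $q$.

\begin{claim}\label{claim:gadget}
The gadget has the following properties.
\begin{enumerate}
\item[(a)] For each $\ell$, every type is hit by $(t,\ell)$ for exactly $k$ indices $t$.
\item[(b)] A type that is hit by $(t,\ell)$ is hit by $(t,\ell,c)$ for exactly a $\rho$ fraction of the shifts $c$.
\item[(c)] Let $\ell_1,\dots,\ell_T$ be distinct and let $c_1,\dots,c_T$ be arbitrary. The number of indices $t$ for which a uniformly random type is hit by $(t,\ell_t,c_t)$ has distribution $\Bin(T,\rho k/T)$.
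\end{enumerate}
\end{claim}
\begin{proof}
Parts (a) and (b) hold by definition. In (c), the variables $B(\ell_1),\dots,B(\ell_T),\xi_1,\dots,\xi_T$ are independent and uniform. So the $T$ events are independent, and each has probability $(k/T)(p/q)$.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix rationals $s>0$ and $\rho\in(0,1]$.
\begin{enumerate}
\item[(i)] For every fixed $T\ge1$ and $1\le\gamma<\Gamma_T(s,\rho)$, it is NP-hard to find a $\gamma$-approximate solution in unweighted instances with $T$ rounds whose (succinctly described) families have a polynomial-time $\rho$-oracle.
\item[(ii)] For every $1\le\gamma<\Gamma_\infty(s,1)$, it is NP-hard to find a $\gamma$-approximate solution in unweighted instances whose families are listed explicitly, when the number of rounds is part of the input. For $s=1$, this covers every $\gamma<\gamma^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
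We first prove~(i). Write $\rho=p/q$ in lowest terms, and let $k$ attain the maximum in~\eqref{eq:Gamma}. Choose $\kappa>0$ such that
\begin{equation}\label{eq:gap}
e^\kappa G<\frac{s+k}{\gamma},\qquad\text{where }G\coloneqq\GM\big(s+\Bin(T,\rho k/T)\big).
\end{equation}
Take a Label Cover instance with $\zeta=\kappa/(T^2\Lambda)$, and let $u(e)$ denote the endpoint in $U$ of an edge $e$.

\emph{Construction.} An agent is a tuple $(z,e_1,\dots,e_T,B,\xi)$, where $z\in Z$, each $e_t$ is an edge at $z$ (repetitions are allowed), and $(B,\xi)$ is a type over $L$. There are $|Z|d^T\binom Tk^{|L|}q^T$ agents, which is polynomial. For $t\in[T]$, $\sigma\colon U\to\Sigma$, and $c\in\mathbb Z_q$, define
\begin{align*}
X_t(\sigma)&\coloneqq\big\{\text{agents whose type is hit by }\big(t,\pi_{e_t}(\sigma(u(e_t)))\big)\big\},\\
X_t(\sigma,c)&\coloneqq\big\{\text{agents whose type is hit by }\big(t,\pi_{e_t}(\sigma(u(e_t))),c\big)\big\}.
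\end{align*}
Let $\V_t$ consist of all the sets $X_t(\sigma,c)$, and let $\I_t\coloneqq\V_t\cup\{X_t(\sigma):\sigma\text{ is perfect}\}$. Membership in $\I_t$ has a short certificate, and when $\rho=1$ we simply have $\I_t=\V_t$.

\emph{The oracle.} Fix $t$ and weights on the agents. Whether an agent lies in $X_t(\sigma,c)$ depends on $\sigma$ only through the single label $\sigma(u(e_t))$. For fixed $c$, the weight of $X_t(\sigma,c)$ is therefore a sum over $u\in U$ of terms that depend only on $\sigma(u)$. By optimizing each label separately and trying all $c$, we find a heaviest set of $\V_t$ in polynomial time. By Claim~\ref{claim:gadget}(b), the average over $c$ of the weight of $X_t(\sigma,c)$ is $\rho$ times the weight of $X_t(\sigma)$. So this procedure is a $\rho$-oracle for $\I_t$.

\emph{YES case.} Let $(\sigma,\sigma')$ satisfy all edges, and select $X_t(\sigma)$ in every round $t$. For an agent at $z$, all $T$ projected labels equal $\sigma'(z)$. By Claim~\ref{claim:gadget}(a) she is covered exactly $k$ times. This solution has NSW equal to $s+k$.

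\emph{NO case.} No labeling is perfect, so every solution $\F$ has the form $F_t=X_t(\sigma_t,c_t)$. Pick an agent uniformly at random and put $\ell_t=\pi_{e_t}(\sigma_t(u(e_t)))$. By regularity, $z$ is uniform, and given $z$ the edges $e_t$ are independent and uniform.

We claim that $\Pr[\ell_t=\ell_{t'}]\le\zeta$ for $t\ne t'$. Indeed, label each $z\in Z$ by $\sigma'(z)=\pi_e(\sigma_{t'}(u(e)))$ for a uniformly random edge $e$ at $z$. The expected fraction of edges satisfied by $(\sigma_t,\sigma')$ is exactly $\Pr[\ell_t=\ell_{t'}]$, and it cannot exceed $\zeta$.

Thus $\ell_1,\dots,\ell_T$ are distinct except with probability at most $T^2\zeta$. The agent's type is independent of $(z,e_1,\dots,e_T)$. By Claim~\ref{claim:gadget}(c), her expected log valuation given that the labels are distinct is $\log G$. Otherwise her log valuation is at most $\log G+\Lambda$. Hence
\[
\varphi(\F)\le\log G+T^2\zeta\Lambda=\log G+\kappa .
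\]
By~\eqref{eq:gap}, the NSW of a $\gamma$-approximate solution tells the two cases apart. This proves~(i).

For~(ii), use Claim~\ref{claim:constants}(a) to fix $T$ with $\gamma<\Gamma_T(s,1)$, and take the instance above with $\rho=1$. We split round $t$ into rounds $(t,u)$, one for each $u\in U$. The family of round $(t,u)$ consists of the sets
\[
X_{t,u}(x)\coloneqq\big\{\text{agents with }u(e_t)=u\text{ whose type is hit by }(t,\pi_{e_t}(x))\big\},\qquad x\in\Sigma .
\]
These families have constant size. Since $X_t(\sigma)$ is the disjoint union over $u$ of the sets $X_{t,u}(\sigma(u))$, the two instances have the same attainable valuation profiles, and the gap is preserved. The last assertion follows from Claim~\ref{claim:constants}(b).
\end{proof}

\section{Conclusion and Future Work}
The approximability of Nash social welfare in fair coverage is governed by the single quantity $\Gamma_T(s,\rho)$, and neither entitlements nor values in $[0,1]$ make the problem harder. Our lower bounds are for the worst case over all families that have a $\rho$-oracle. They leave room for better ratios on specific families, of which knapsack constraints are the most natural. The online version proposed in~\cite{BKNS} is not addressed here, since our algorithm revisits every round many times.

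\begin{thebibliography}{99}\small
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.
\bibitem{BFF} S.~Barman, O.~Fawzi, and P.~Ferm\'e. Tight approximation guarantees for concave coverage problems. In \emph{STACS}, 2021. arXiv:2010.00970.
\bibitem{BFGG} S.~Barman, O.~Fawzi, S.~Ghoshal, and E.~G\"urp{\i}nar. Tight approximation bounds for maximum multi-coverage. In \emph{IPCO}, 2020. arXiv:1905.00640.
\bibitem{BKNS} S.~Barman, A.~Krishna, Y.~Narahari, and S.~Sadhukhan. Nash welfare guarantees for fair and efficient coverage. In \emph{WINE}, 2022. arXiv:2207.01970.
\bibitem{CFS} V.~Conitzer, R.~Freeman, and N.~Shah. Fair public decision making. In \emph{EC}, 2017.
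\bibitem{DMMS} S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and K.~Sornat. Tight approximation for proportional approval voting. In \emph{IJCAI}, 2020.
\bibitem{DRY} S.~Dughmi, T.~Roughgarden, and Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. In \emph{STOC}, 2011.
\bibitem{FLZ} M.~Fahrbach, M.~Liaee, and M.~Zadimoghaddam. Accelerated relax-and-round for concave coverage problems. arXiv:2605.06900, 2026.
\bibitem{FMS} B.~Fain, K.~Munagala, and N.~Shah. Fair allocation of indivisible public goods. In \emph{EC}, 2018.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem{FW} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.}, 3, 1956.
\bibitem{Hoe56} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 27(3), 1956.
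\bibitem{Jaggi} M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. In \emph{ICML}, 2013.
\bibitem{KS} N.~Kell and K.~Sun. Approximations for allocating indivisible items with concave-additive valuations. arXiv:2109.00081, 2021.
\bibitem{MS} K.~Makarychev and M.~Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. In \emph{FOCS}, 2014.
\bibitem{Nisan} N.~Nisan. The communication complexity of approximate set packing and covering. In \emph{ICALP}, 2002.
\bibitem{PG} D.~Paccagnan and M.~Gairing. In congestion games, taxes achieve optimal approximation. In \emph{EC}, 2021. arXiv:2105.07480.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\end{thebibliography}

\appendix
\section{Missing Proofs from Section~\ref{sec:analysis}}\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{claim:evaluate}]
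Let $\theta=1+\delta/(2T)$ and consider the grid $\{s\theta^m:m=0,1,\dots\}$. Put $S_0=s$, and let $S_j$ be $S_{j-1}+Z_j$ rounded down to the grid. By induction,
\[
\theta^{-j}(s+Z_1+\dots+Z_j)\le S_j\le s+Z_1+\dots+Z_j .
\]
So $\E\log S_T$ is within $T\log\theta\le\delta/2$ of the desired value. Only $O(T\Lambda/\delta)$ grid points are at most $s+T$, and each has polynomial bit length. The distribution of $S_j$ can be computed exactly from those of $S_{j-1}$ and $Z_j$. Its probabilities have polynomial bit length, since each step multiplies their common denominator by that of the distribution of $Z_j$. It remains to evaluate the logarithms of the grid points within $\pm\delta/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:constants}]
\emph{Part (a).} Let $0\le\lambda\le T$ and write $y=y(\tau)=\lambda(1-e^{-\tau})$. The Laplace transforms of $\Poi(\lambda)$ and $\Bin(T,\lambda/T)$ at $\tau$ are $e^{-y}$ and $(1-y/T)^T$. So~\eqref{eq:frullani} and Tonelli's theorem give
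\begin{equation}\label{eq:binpoi}
\log\frac{\GM(s+\Bin(T,\lambda/T))}{\GM(s+\Poi(\lambda))}=\int_0^\infty e^{-s\tau}\Big[e^{-y}-\Big(1-\frac yT\Big)^T\Big]\frac{d\tau}\tau .
\end{equation}
The bracket is nonnegative, so $\Gamma_T\le\Gamma_\infty$. It is also at most $T(e^{-y/T}-1+y/T)\le y^2/(2T)\le\lambda^2\tau^2/(2T)$, so the integral is at most $\lambda^2/(2Ts^2)$. Thus, for each fixed $k$, the $k$th term in the definition of $\Gamma_T$ converges to the $k$th term in that of $\Gamma_\infty$. This gives $\liminf_T\Gamma_T\ge\Gamma_\infty$.

\smallskip
\emph{Part (b).} Let $N_k\sim\Poi(k)$ and $D_k\coloneqq\log(1+k)-\E\log(1+N_k)$. Then $\log\Gamma_\infty(1,1)=\sup_kD_k$ and $\log\gamma^*=D_2$. It suffices to show that
\begin{equation}\label{eq:numerics}
0.1206<D_2<0.1207\qquad\text{and}\qquad D_k<0.1198\quad\text{for all }k\ne2 .
\end{equation}
Clearly $D_0=0$. Next let $k\ge4$. The fourth derivative of $x\log x$ is positive, so
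\[
x\log x\ge(x-1)+\tfrac12(x-1)^2-\tfrac16(x-1)^3\qquad(x\ge0).
\]
Apply this to $x=N_k/k$. The second and third central moments of $N_k$ both equal $k$, and $\E[N_k\log N_k]=k\,\E\log(1+N_k)$. We obtain $\E\log(1+N_k)\ge\log k+\frac1{2k}-\frac1{6k^2}$. The function $\log(1+x)-x/2+x^2/6$ increases on $[0,1]$, so
\[
D_k\le\log\Big(1+\frac1k\Big)-\frac1{2k}+\frac1{6k^2}\le\log\frac54-\frac18+\frac1{96}<0.109 .
\]
For $k\in\{1,2,3\}$, write $D_k=\log(1+k)-e^{-k}\sum_{j\ge0}k^j\log(j+1)/j!$. The terms with $j\le10$ sum to $1.55867$, $7.22633$, and $25.7157$, respectively, rounded to the digits shown. All terms are nonnegative, so $D_1<0.1198$, $D_2<0.1207$, and $D_3<0.107$. For $k=2$, the term $j=11$ is below $1.28\cdot10^{-4}$, and each later term is less than a fifth of the preceding one. The full series is therefore below $7.2265$, which gives $D_2>0.1206$.

\smallskip
\emph{Part (c).} First let $\rho=1$. By~\eqref{eq:binpoi} and~\eqref{eq:numerics}, each term of $\Gamma_T(1,1)$ with $k\ne2$ is at most $e^{-0.0008}\gamma^*$. The term $k=2$ occurs only if $T\ge2$. For it, use~\eqref{eq:binpoi} with $s=1$ and $\lambda=2$. When $\tau\in[1,2]$ we have $y\in[1,2]$ and $e^{-\tau}/\tau\ge e^{-2}/2$. Since $(1-y/T)^T\le e^{-y-y^2/(2T)}$, the bracket on this interval is at least $e^{-2}(1-e^{-1/(2T)})\ge e^{-2}/(4T)$. The integral is thus at least $e^{-4}/(8T)>1/(2000T)$. Hence $\Gamma_T(1,1)\le e^{-1/(2000T)}\gamma^*$.

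For general $\rho$, let $x\in(0,1]$ and $W\sim\Bin(T-1,x)$. Then
\[
\frac{d}{dx}\,\E\log(1+\Bin(T,x))=T\,\E\log\Big(1+\frac1{1+W}\Big)\le T\,\E\frac1{1+W}=\frac{1-(1-x)^T}{x}\le\frac1x .
\]
Integrating from $\rho k/T$ to $k/T$, for each $k\ge1$, shows that $\Gamma_T(1,\rho)\le\Gamma_T(1,1)/\rho$.

\smallskip
\emph{Part (d).} The variables $\Bin(T,\rho k/T)$ and $\Bin(T,k/T)$ can be coupled, trial by trial, so that they differ with probability at most $(1-\rho)k\le(1-\rho)T$. When they differ, the corresponding values of $\log(s+\cdot)$ differ by at most $\Lambda$.

\smallskip
\emph{Part (e).} For $s\le1$ and every integer $N\ge0$,
\[
\log\frac{1+N}2\ \le\ \log(s+N)-\mathbf 1\{N=0\}\log s\ \le\ \log(1+N).
\]
The right inequality gives $\GM(s+N_1)\le s^{1/e}\,\GM(1+N_1)\le2s^{1/e}$, so the term $k=1$ proves the lower bound. For $k\ge1$, the left inequality and part~(b) give
\[
\GM(s+N_k)\ge\frac{s^{e^{-k}}}{2}\,\GM(1+N_k)\ge\frac{s^{1/e}(s+k)}{2\gamma^*}.
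\]
The term $k=0$ equals $1$, so this proves the upper bound.
\end{proof}

\section{Inapproximability in the Oracle Model}\label{app:oracle}
For algorithms that learn about the families only through the oracle, the threshold $\Gamma_T(s,\rho)$ holds unconditionally. We use the lower bound for multiparty set disjointness~\cite{BJKS}. In that problem, $T\ge2$ players hold sets $C_1,\dots,C_T\subseteq[M]$. They are promised that the sets are either pairwise disjoint, or share one common element and are otherwise disjoint. For fixed $T$, any public-coin protocol on a shared blackboard that decides which case holds, with error at most $1/3$, uses $\Omega(M)$ bits.

\begin{theorem}\label{thm:oracle}
Fix $T\ge2$, rationals $s>0$ and $\rho\in(0,1]$, and $1\le\gamma<\Gamma_T(s,\rho)$. Suppose that a randomized algorithm accesses the families only through the oracle, and returns a $\gamma$-approximate solution with probability at least $2/3$ for every unweighted instance and every $\rho$-oracle for it. Then it makes $2^{\Omega(n)}$ oracle calls in the worst case.
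\end{theorem}
\begin{proof}
Choose $p,q,k,G,\kappa$ as in the proof of Theorem~\ref{thm:hard}. Put $M=\lfloor e^{n\kappa^2/(T\Lambda^2)}/q\rfloor$, and let $n$ be large enough that $M\ge T$. Give each of the $n$ agents an independent, uniformly random type over the label set $[M]$. Let $X_{t,\ell}$ and $X_{t,\ell,c}$ be the sets of agents whose types are hit by $(t,\ell)$ and $(t,\ell,c)$, respectively.

Fix distinct labels $\ell_1,\dots,\ell_T$ and shifts $c_1,\dots,c_T$. By Claim~\ref{claim:gadget}(c), $\varphi(X_{1,\ell_1,c_1},\dots,X_{T,\ell_T,c_T})$ is an average of $n$ independent variables, each with mean $\log G$ and range at most $\Lambda$. By Hoeffding's inequality, it exceeds $\log G+\kappa$ with probability at most $e^{-2n\kappa^2/\Lambda^2}$. There are at most $(qM)^T\le e^{n\kappa^2/\Lambda^2}$ choices of labels and shifts. So we can fix the types such that
\begin{equation}\label{eq:distinct}
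\NSW(X_{1,\ell_1,c_1},\dots,X_{T,\ell_T,c_T})\le e^\kappa G\qquad\text{whenever }\ell_1,\dots,\ell_T\text{ are distinct.}
\end{equation}

Given a disjointness input, define
\[
\V_t\coloneqq\{\emptyset\}\cup\{X_{t,\ell,c}:\ell\in C_t,\ c\in\mathbb Z_q\},\qquad
\I_t\coloneqq\V_t\cup\{X_{t,\ell}:\ell\in C_t\}.
\]
The players simulate the algorithm using public coins. Player $t$ answers each call for round $t$ by writing a heaviest set of $\V_t$ on the blackboard, which takes $n$ bits. By Claim~\ref{claim:gadget}(b), these answers form a valid $\rho$-oracle both for the instance $(\V_t)_t$ and for the instance $(\I_t)_t$. At the end, the players report ``disjoint'' if and only if the output has NSW at most $e^\kappa G$.

If the sets $C_t$ are pairwise disjoint, regard the simulation as a run on $(\V_t)_t$. Every solution of this instance uses distinct labels, and replacing its empty sets by sets with unused labels cannot lower its NSW. So its NSW is at most $e^\kappa G$ by~\eqref{eq:distinct}.

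If the sets share an element $\ell$, regard the simulation as a run on $(\I_t)_t$. By Claim~\ref{claim:gadget}(a), the solution $(X_{1,\ell},\dots,X_{T,\ell})$ has NSW equal to $s+k$. By~\eqref{eq:gap}, every $\gamma$-approximate solution then has NSW above $e^\kappa G$.

In both cases the players are correct with probability at least $2/3$. The number of oracle calls is therefore $\Omega(M/n)=2^{\Omega(n)}$.
\end{proof}

\end{document}
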